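\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,listings}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\texttt{#1}}
\newcommand{\agg}{\mathrm{agg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trip}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}}

\title{Out-of-Order Sliding-Window Aggregation by the Clock:\\
A Short Proof of the $O(\log d)$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding-window aggregator maintains the time-ordered product of $n$
timestamped values under an associative operator. Tangwongsan, Hirzel, and
Schneider showed that linear space suffices for $O(1)$-time queries and for
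updates in amortized $O(\log d)$ and worst-case $O(\log n)$ time, where $d$ is
the distance from the update to the nearer end of the window. Their proof uses
a finger B-tree, four kinds of partial aggregates, and a coin argument.

This paper gives a simpler proof of the same bounds. We cut the window at
doubly exponentially growing distances from its ends and keep each piece in an
ordinary balanced tree. A clock does the rebalancing: the cuts that belong at
distance $2s$ are put back there every $s$ updates. In between, they can drift
by at most $s$, and the amortized cost of putting them back is a convergent
series. The proof has one rule for aggregates, no potential function, and no
cascades to analyze. It also gives a slightly better bound for range queries.
\end{abstract}

\section{Introduction}

A stream processor often has to keep a running summary of its recent input,
such as a maximum, a mean, or a sketch. When the summary is the product of the
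values in a window under an associative operator, the task is called
sliding-window aggregation. If values enter and leave in timestamp order,
constant time per operation suffices~\cite{daba}. If they can enter and leave
anywhere, a balanced tree takes $O(\log n)$ time on a window of size $n$.

Many streams lie between these extremes, with values arriving only a little
late. Tangwongsan, Hirzel, and Schneider~\cite{fiba} settled this case with
their finger B-tree aggregator, FiBA. An update at distance $d$ from the nearer
end costs $O(\log d)$ in the worst case, plus a rebalancing term that is
amortized $O(1)$ and worst-case $O(\log n)$. A query costs $O(1)$. Their proof
works inside the B-tree. A node stores one of four aggregates depending on its
position, these aggregates must survive five kinds of restructuring, and coins
kept at the nodes pay for the work. We ask whether the theorem can be proved
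without looking inside a balanced tree.

This paper does so with a structure that we call the \emph{clocked nest}. Its
layout, a row of trees that grow doubly exponentially toward the middle, is that
of Gilbert and Lim~\cite{gl}. Its aggregates are nested as in the finger trees of
Hinze and Paterson~\cite{hp}. Our contribution is the rebalancing rule, which
removes the accounting from the proof. First, we control the distance of each
cut from the end of the window, instead of the size of each tree. Moving one cut
then has no effect on any other. Second, we move the cuts on a fixed schedule.
The frequency of expensive steps, which an amortized analysis normally has to
establish, is then known in advance.

Section~\ref{sec:nest} and Appendix~\ref{app:proof} contain the whole proof. The
only outside result it uses is the textbook balanced tree with worst-case
logarithmic operations. The other parts are supplements. Section~\ref{sec:sharing}
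treats range queries, and Appendix~\ref{app:lb} proves the matching lower bound.
For readers who want the theorem for FiBA's own tree, Appendix~\ref{app:fiba}
proves that version without coins.

\section{Problem Statement: OoO SWAG}\label{sec:problem}

This section recalls the problem posed in~\cite{fiba} and fixes the cost model.

\runin{Monoids}
Values come from a monoid $(S,\otimes,\one)$, so $\otimes$ is associative and has
identity $\one$. We assume neither commutativity nor inverses. Timestamps come
from an arbitrary totally ordered set.

\runin{OoO SWAG}
Out-of-order sliding-window aggregation is the following abstract data type.

\begin{definition}
An \emph{OoO SWAG} holds a window of entries $(t_1,v_1),\dots,(t_n,v_n)$ with
$t_1<\dots<t_n$, initially empty, under three operations.
\begin{itemize}
\item $\op{insert}(t,v)$ adds the entry $(t,v)$. If an entry $(t,u)$ already
  exists, that entry becomes $(t,u\otimes v)$ instead.
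\item $\op{evict}(t)$ removes the entry with timestamp $t$, if there is one.
\item $\op{query}()$ returns $v_1\otimes\dots\otimes v_n$, which is $\one$ when $n=0$.
\end{itemize}
Inserts and evicts are \emph{updates}. The \emph{distance} of a time $t$, and of
an update at $t$, is
\[ d=\min\bigl(|\{i: t_i<t\}|,\ |\{i: t_i>t\}|\bigr). \]
\end{definition}

Comparing timestamps, applying $\otimes$, and arithmetic on a word large enough to
hold the window size each take constant time. Inside asymptotic notation,
$\log x$ abbreviates $\log_2(2+x)$.

\runin{Lower Bound}
The target of $O(\log d)$ cannot be improved, by the following theorem
of~\cite{fiba}. Appendix~\ref{app:lb} gives a proof.

\begin{theorem}\label{thm:lb}
Let $m\ge1$ and $0\le d\le m$. For every deterministic OoO SWAG algorithm that
examines timestamps only by comparing them, some sequence of $3m$ operations, with
all updates at distance at most $d$, takes $\Omega(m\log d)$ time.
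\end{theorem}

\runin{Query Sharing}
Several windows can share one structure if it also supports the range query
$\op{query}(t_{\rm from},t_{\rm to})$. This returns the time-ordered product of the
$v_i$ with $t_{\rm from}\le t_i\le t_{\rm to}$.

\section{The Clocked Nest}\label{sec:nest}

We start from the logarithmic-time solution (Section~\ref{sec:basic}), explain how
to arrange several copies of it (Section~\ref{sec:idea}), and then give the
algorithm (Section~\ref{sec:algo}).

\subsection{Building Block: Augmented Balanced Tree}\label{sec:basic}

By a \emph{tree} we mean a 2-3 tree in which each node also stores the size and the
product of its subtree. Both fields can be recomputed from the node's children in
constant time, so they do not change the classical bounds. See
\cite[Chapter~4]{ahu} for 2-3 trees with join and split, \cite[\S6.2.3]{knuth} for
the AVL counterpart with ranks, and~\cite{pam} for augmentation by an arbitrary monoid.

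\begin{fact}\label{fact:tree}
A tree $T$ stores a time-ordered list of entries in linear space and reports its
size $|T|$ and its product $T.\agg$ in $O(1)$ time. Each of the following takes
worst-case $O(\log n)$ time, where $n$ is the number of entries in the trees involved:
\begin{itemize}
\item an insert, an evict, a range query, or finding the first or last timestamp;
\item \emph{joining} $T$ and $T'$ into one tree $TT'$, when all of $T$ precedes all of $T'$;
\item \emph{splitting} a tree into two after a given number of entries.
\end{itemize}
\end{fact}

\subsection{Getting Below $O(\log n)$}\label{sec:idea}

Suppose we split off the first $2s$ and the last $2s$ entries of the window into two
small trees. During the next $s$ updates, whatever they are, each small tree keeps
between $s$ and $3s$ entries. Hence every update at distance less than $s$ falls in a
small tree and costs $O(\log s)$. After $s$ updates, we join the three trees and split
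them afresh. The clocked nest does this at all of the scales
\[ s_i=2^{2^i}\qquad(i=1,2,\dots) \]
simultaneously. Note that $s_i$ divides $s_{i+1}$ and that $s_{i+1}\ge4s_i$.

\runin{Nests}
A \emph{nest} is either a tree or a triple $\trip{L,N,R}$ consisting of a tree $L$, a
nest $N$, and a tree $R$, in time order. Forming a triple takes $O(1)$ time and stores
with it the aggregate
\begin{equation}\label{eq:agg}
 \trip{L,N,R}.\agg=L.\agg\otimes N.\agg\otimes R.\agg .
\end{equation}
The window is one nest $W$. Each triple in it cuts the window just before and just
after its middle part $N$. We call this pair of cuts a \emph{bracket}. The two
\emph{margins} of the bracket are the numbers of entries of the whole window that lie
before $N$ and after $N$. With $k$ brackets, the window looks like this:
\[ L_1\,\bigl[\,L_2\,\bigl[\,\cdots\,L_k\,[\,C\,]\,R_k\,\cdots\,\bigr]\,R_2\,\bigr]\,R_1 . \]
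The trees $L_i$ and $R_i$ form \emph{layer} $i$, and the central tree $C$ forms layer $k+1$.

\runin{Removing and Adding a Bracket}
The operation $\op{unwrap}(W)$ removes the outermost bracket with two joins:
\[ \trip{L,C,R}\mapsto LCR\quad\text{for a tree $C$},\qquad\qquad
   \trip{L,\trip{L',N,R'},R}\mapsto\trip{LL',N,R'R}. \]
The operation $\op{wrap}(W,a)$ applies the same rules backward, using two splits to
make $|L|=|R|=a$. It is legal if $W$ is a tree with at least $2a$ entries, or a triple
whose two end trees have at least $a$ entries each. Neither operation changes the
margins of any other bracket.

\runin{The Schedule}
Every $s_i$ updates, we remove bracket $i$ if it is present, and add it with both
margins equal to $2s_i$ if it fits, that is, if $n\ge4s_i$. This one rule also creates
and discards layers as the window grows and shrinks.

For example, let $n=100$ when the number of updates so far is a multiple of $s_2=16$.
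The trees have sizes $8,24,36,24,8$. Four in-order inserts turn these into
$8,24,36,24,12$. Bracket~1 is then due, since $s_1=4$, and the sizes become
$8,24,36,28,8$. Bracket~2 is not touched.

\subsection{Using Clocked Nests}\label{sec:algo}

\begin{figure}[t]
\begin{lstlisting}
fun query()
  return $W.\agg$

fun update($t$, $f$)
  $W \gets$ descend($W$, $t$, $f$)
  clock $\gets$ clock $+\,1$;  $j \gets 0$
  while $s_{j+1}\le n$ and $s_{j+1}$ divides clock
    $j \gets j+1$
    if $W$ is a triple:  $W \gets$ unwrap($W$)
  for $i \gets j$ down to $1$
    if $n\ge 4s_i$:  $W \gets$ wrap($W$, $2s_i$)

fun descend($X$, $t$, $f$)
  if $X$ is a tree:  return $f(X)$
  $\trip{L,N,R} \gets X$
  if $L$ has a timestamp $\ge t$:  return $\trip{f(L),N,R}$
  if $R$ has a timestamp $\le t$:  return $\trip{L,N,f(R)}$
  return $\langle L,$ descend($N$, $t$, $f$)$,R\rangle$
\end{lstlisting}
\caption{Clocked nest: algorithm.}\label{fig:algo}
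\end{figure}

Figure~\ref{fig:algo} gives the algorithm. Initially, $W$ is an empty tree and the clock
is $0$. To insert or evict at time $t$, call $\op{update}(t,f)$, where $f$ performs that
operation on a single tree and adjusts the count $n$. Line~5, the \emph{descent}, finds
the right tree, updates it, and repairs the aggregates on the way back. Lines~6--11 are
the \emph{rebalancing}. By \emph{bracket $i$} we mean the bracket that Line~11 adds in
round $i$. The $s_i$ are obtained by repeated squaring. The clock is only tested against
powers of two that are at most $n$, so it may wrap around at the word size.

The next two theorems give the guarantees of \cite[Theorems~3.3 and~3.4]{fiba}. They
are proved in Appendix~\ref{app:proof}.

\begin{theorem}\label{thm:correct}
The clocked nest implements the OoO SWAG for every monoid.
\end{theorem}

\begin{theorem}\label{thm:time}
The clocked nest uses $O(n)$ space and answers $\op{query}()$ in worst-case $O(1)$ time.
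An insert or evict at distance $d$ takes time $T_{\rm descent}+T_{\rm rebalance}$, where
\begin{itemize}
\item $T_{\rm descent}$ is worst-case $O(\log d)$; and
\item $T_{\rm rebalance}$ is amortized $O(1)$ and worst-case $O(\log n)$.
\end{itemize}
\end{theorem}

The bound in~\cite{fiba} has a third term for repairing aggregates, of the order of the
other two. Here the two terms already include all repairs.

\section{Window Sharing}\label{sec:sharing}

The same structure answers range queries. Run the search in \op{descend}, changing
nothing, once for $t_{\rm from}$ and once for $t_{\rm to}$. Let $j$ be the deeper of the
two layers reached. Ask the range query of every tree in layers $1,\dots,j$, and multiply
the answers in time order. If $j\le k$, let $N$ be the nest inside bracket $j$. Include
$N.\agg$ as the middle factor exactly when the search for $t_{\rm from}$ stopped to the
left of $N$ and the search for $t_{\rm to}$ stopped to its right.

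\begin{theorem}
This procedure answers $\op{query}(t_{\rm from},t_{\rm to})$ in worst-case
$O(\log d_{\rm from}+\log d_{\rm to})$ time, where $d_{\rm from}$ and $d_{\rm to}$ are the
distances of the two endpoints.
\end{theorem}

\begin{proof}
An endpoint whose search stops to the left (right) of $N$ is smaller (larger) than every
timestamp in $N$. So the range contains all of $N$ in the stated case and none of $N$
otherwise. The procedure performs $O(1)$ tree operations in each of layers $1,\dots,j$.
As shown in the proof of Theorem~\ref{thm:time}, this costs $O(\log d)$, where $d$ is the
distance of the endpoint that reached layer $j$.
\end{proof}

The bound stated in \cite[Theorem~4.2]{fiba} has a further term, logarithmic in the number
of entries in the range.

\section{Related Work}

This section describes where our ingredients come from and compares the proof with other
routes to the theorem.

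\runin{Sliding-Window Aggregation}
The problem, the upper and lower bounds, and the use of range queries for sharing are
taken from Tangwongsan, Hirzel, and Schneider~\cite{fiba}. Their later paper~\cite{bulk}
adds bulk insertion and eviction, and keeps the four aggregates and the coins. We do not
treat bulk operations. In their analysis, the rebalancing lemma and the repair procedure
both depend on how B-tree nodes split and merge. In contrast, our proof works with any
implementation of Fact~\ref{fact:tree}, and~\eqref{eq:agg} is its only rule for repairs.

\runin{Finger Trees}
Fingers go back to Guibas et al.~\cite{guibas}, and FiBA's coin argument to Huddleston and
Mehlhorn~\cite{hm}. Reversing the spines of a balanced tree gives fingers at both
ends~\cite{tvw}; see~\cite{heaps} for a recent use. That approach needs a tree with
amortized constant rebalancing, which we neither assume nor prove on the way to
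Theorem~\ref{thm:time}. Hinze and Paterson's finger trees~\cite{hp}, simplified by
Claessen~\cite{claessen}, cache a monoid value in nested triples, and~\eqref{eq:agg} is
their rule. Their split and concatenation offer another route to the amortized bound. It
passes through a purpose-built tree, with cases for overflow and underflow at each level
and an amortized analysis of the resulting cascades.

\runin{Doubly Exponential Layouts}
Iacono's working-set structure~\cite{iacono} searches trees of size $2^{2^i}$ in turn. The
work closest to ours is the sequential dictionary $\mathbb{FS}_0$ of Gilbert and
Lim~\cite[Section~3]{gl}, which does not maintain aggregates. It keeps a chain of 2-3 trees
at each end of the list. In our notation, the $i$-th tree has between $s_i$ and $3s_i$
entries, and it is reset to $2s_i$ by a split and a join when it leaves that range. We take
the layout and these constants from them. In $\mathbb{FS}_0$, resetting one tree changes
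the size of the next, so rebalancing can cascade, and the last tree of each chain needs
separate treatment. Margins do not interact in this way, and our schedule handles the
middle of the window by the same rule as the rest. Rebuilding after a fixed number of
updates is itself an old device~\cite{bs,overmars}.

\section{Conclusion}

The optimal bounds for out-of-order sliding-window aggregation follow from ordinary
balanced trees and two observations: a cut drifts by at most one position per update, and
$\sum_i 2^i/2^{2^i}$ converges. Our aim has been a short proof. We have not measured the
clocked nest and make no claim that it is faster than FiBA in practice.

\appendix

\section{Running Time Lower Bound}\label{app:lb}

This appendix uses the reduction from sorting in~\cite{fiba}, on a family of inputs that
is easier to count.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For $d\le1$ the bound is $\Omega(m)$, which is trivial. Otherwise, take $m$ sorted
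timestamps, mark off $\lfloor m/d\rfloor\ge m/(2d)$ disjoint blocks of $d$ consecutive ones,
and permute each block arbitrarily. Since $d!\ge d^{d/2}$, this gives at least $d^{m/4}$
orders. Insert the timestamps in one of these orders, giving the $i$-th arrival the value
$i$. Every insert has distance less than $d$. Use the operator $x\otimes y=x$, with an
identity adjoined, so that a query names the oldest entry. Now query and evict that entry,
$m$ times. The answers identify the order, so some order requires at least
$(m/4)\log_2d$ binary comparisons.
\end{proof}

\section{Clocked Nest Correctness \& Complexity}\label{app:proof}

This appendix proves Theorems~\ref{thm:correct} and~\ref{thm:time}. Both rest on one lemma.

\begin{lemma}\label{lem:drift}
Every call of \op{wrap} is legal, and the following hold before and after each rebalancing.
\begin{enumerate}
\item[(a)] If bracket $i$ is present, both of its margins lie in $[s_i,3s_i]$.
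\item[(b)] If bracket $i$ is absent, then $n<5s_i$.
\item[(c)] From the outside in, the brackets are numbered $1,\dots,k$ for some $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an index $i$ \emph{fresh} if bracket $i$ is present with both margins $2s_i$, or if it
is absent and $n<4s_i$. We show by induction on the updates that the code follows the schedule:
\begin{quote}
$(*)$ Rebalancing leaves $i$ fresh if $s_i$ divides the clock, leaves bracket $i$ untouched
otherwise, and keeps the bracket numbers strictly increasing from the outside in.
\end{quote}

As long as $(*)$ has held, so do (a)--(c). Indeed, all indices are fresh at clock $0$, so at
most $s_i$ descents have occurred since $i$ was last fresh. Each changes $n$ and each margin
by at most one, which gives (a) and (b). If bracket $i+1$ is present, then
$n\ge2s_{i+1}\ge8s_i$ by~(a), so bracket $i$ is present by~(b). This gives~(c).

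Now consider the next rebalancing. By~(c), the first loop removes exactly the brackets
numbered at most $j$. When the second loop calls $\op{wrap}(W,2s_i)$, either $W$ is a tree
with $n\ge4s_i$ entries, or its outermost bracket has a number above $i$ and hence margins
at least $s_{i+1}\ge2s_i$. So the call is legal, the numbers stay increasing, and
$1,\dots,j$ become fresh. Finally, suppose $s_i$ divides the clock for some $i>j$. Then so
does $s_{j+1}$, and the first loop stopped because $n<s_{j+1}\le s_i$. By~(a), bracket $i$ is
absent, so $i$ is fresh too. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
When the descent applies $f$ to a tree, all timestamps in earlier trees are below $t$, and all
timestamps in later trees are above $t$. So $f$ has the required effect on the window.
Rebalancing does not change the sequence of entries. Whenever a part of a triple changes, the
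triple is formed anew by~\eqref{eq:agg}. By associativity and induction on the nesting,
$W.\agg$ is the product of the window.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
A query reads one field. The trees partition the window, and there are $k\le n$ triples by
Lemma~\ref{lem:drift}, so the space is $O(n)$.

\emph{Descent.} A tree in layer $i$ has fewer than $5s_i$ entries, by~(a) if $i\le k$ and
by~(b) if $i=k+1$. An operation on it therefore costs $O(\log s_i)=O(2^i)$, and a descent that
ends in layer $\ell$ costs $\sum_{i\le\ell}O(2^i)=O(2^\ell)$. This is $O(1)$ if $\ell=1$. If
$\ell>1$, then $t$ is later than every entry to the left of bracket $\ell-1$ and earlier than
every entry to its right. So $d\ge s_{\ell-1}$ by~(a), and
$2^\ell=2\log_2s_{\ell-1}\le2\log_2d$.

\emph{Rebalancing.} Removing or adding bracket $i$ takes two joins or two splits. At that
moment, bracket $i+1$ is in its state from before the rebalancing (first loop) or from after it
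(second loop), so the lemma applies to it. If it is present, each tree involved lies on one
side of it and has at most $3s_{i+1}$ entries. If it is absent, then $n<5s_{i+1}$. Either way,
round $i$ of each loop costs $O(\log s_{i+1})=O(2^i)$.

One rebalancing thus costs $O(2^j)$, which is $O(\log n)$ because $j=0$ or $s_j\le n$. Round
$i$ runs only when $s_i$ divides the clock. Hence the first $m$ rebalancings together cost
\[ O(m)+\sum_{i\ge1}\Bigl\lfloor\frac{m}{s_i}\Bigr\rfloor\cdot O(2^i)
   \;=\;O\Bigl(m+m\sum_{i\ge1}\frac{2^i}{2^{2^i}}\Bigr)\;=\;O(m).\qedhere \]
\end{proof}

\section{FiBA's Rebalancing Cost Without Coins}\label{app:fiba}

The theorems of~\cite{fiba} are worded for FiBA's own tree. This appendix, on which nothing
above depends, proves them in that wording. Lemma~\ref{lem:count} replaces the coin argument.
The bounds for search and repair follow the original reasoning.

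Fix a constant $\mu\ge2$. FiBA is a B-tree in which a node of \emph{arity} $a$ has $a-1$
entries and, unless it is a leaf, $a$ children. Arities are at most $2\mu$ and, except at the
root, at least $\mu$. An entry is always added or removed at a leaf; an entry evicted from an
inner node is replaced by its predecessor or successor. Rebalancing then proceeds upward.
\begin{itemize}
\item A node of arity $2\mu+1$ is \emph{split} into nodes of arities $\mu+1$ and $\mu$. If it
  was the root, a new root is created.
\item A non-root node of arity $\mu-1$ picks an adjacent sibling. If the sibling has arity
  $\mu$, the two \emph{merge} into a node of arity $2\mu-1$, and a root left with one child is
  deleted. Otherwise, a \emph{move} transfers one unit of arity from the sibling and ends the
  rebalancing.
\end{itemize}

\begin{lemma}\label{lem:count}
Starting from the empty tree, $m$ updates cause at most $2m$ splits, merges, and moves.
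\end{lemma}

\begin{proof}
Call a node \emph{full} if its arity is $2\mu$. An evict makes no node full. An insert makes at
most one node full, namely the one where rebalancing stops. Each split uses up a node that was
full before the insert, and neither half is full. So there are no more splits than inserts.

The number of nodes minus the number of levels starts at $0$ and is never negative. It rises
by one with each split and falls by one with each merge. So there are no more merges than
splits. Finally, there is at most one move per evict.
\end{proof}

Counting full nodes is the classical argument for B-trees without deletions, and this extension
of it may well be folklore. Since there is at most one step per level, $T_{\rm rebalance}$ is
amortized $O(1)$ and worst-case $O(\log n)$.

\runin{Query}
The two \emph{spines} lead from the root to the first and the last leaf, which are the
\emph{fingers}. A node off the spines stores the product of its subtree. The root stores the
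product of the tree without the subtrees of its first and last child. Any other node on the left
spine stores the product of its subtree without that of its first child, multiplied on the right
by its parent's aggregate unless the parent is the root. The right spine is symmetric. By
induction down the spines, the fingers hold the products of the root's first and last subtrees.
So a query multiplies the aggregates of the left finger, the root, and the right finger, or just
reads the root if it is a leaf.

\runin{Search}
On the path from the root to the node where $t$ belongs, let $z$ be the lowest spine node, and let
$h$ be its height, with leaves at height $0$. Comparing $t$ with the root's entries tells whether
$z$ is the root and, if not, which spine it is on. Climbing from that finger to $z$ and then
descending takes $\Theta(h+1)$ steps at most. If $h\ge1$, an entire subtree of height at least
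$h-1$ lies on each side of $t$. Hence $d\ge2^h-1$, and $T_{\rm search}=O(h+1)=O(\log d)$. We count
the walk to a replacement entry as part of the search.

\runin{Repair}
Suppose the update takes $r$ rebalancing steps, and let $H=\max(h,r)$. Every altered node has
height at most $H$, and it lies on one leaf-to-root path or is a sibling of a node on that path.
From height $h$ upward, the path follows a spine. A change to an aggregate propagates upward off
the spines, but only downward on them. So it suffices to recompute the altered nodes, the path, and
the two spines, all up to height $H$: first the nodes off the spines, bottom-up, and then the spine
nodes, top-down. These are $O(H+1)$ nodes, so
$T_{\rm repair}=O(h+r+1)=O(T_{\rm search}+T_{\rm rebalance})$ whenever the search reaches a leaf.
In the remaining case, an insert only changes a value in an inner node. The repair then visits just
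the path up to $z$ and, unless $z$ is the root, the spine below $z$, and the search has visited
both.

\end{document}
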